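\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\AK}{\mathbf{AK}_2}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\ini}{{\triangleright}}
\newcommand{\acc}{{\triangleleft}}

\title[Diamonds and Three Factors]{Diamonds and Three Factors: A dichotomy for associative modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knudstorp proved that an associative normal modal logic is undecidable whenever it is valid over $(\Pow(\N),\cup)$, the countable power of the two-element semilattice. We determine exactly which semigroups can take the place of that semilattice. More generally, let $\cC$ be a class of semigroups closed under finite direct products. All associative normal modal logics valid over $\cC$ are undecidable if and only if, for every $m\geq 3$, the product $x_1\cdots x_m$ depends in $\cC$ on at least three of its factors.
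\end{abstract}

\maketitle

\section{Introduction}

The subsets of a semigroup, multiplied elementwise, form a basic example of a Boolean algebra with an operator (BAO) in the sense of J\'onsson and Tarski \cite{JT}. The operator is associative, and this has serious algorithmic consequences. Kurucz, N\'emeti, Sain and Simon \cite{K93,K95} proved that the variety of all associative BAOs has an undecidable equational theory. Equivalently, the least associative normal modal logic $\AK$ is undecidable.

Knudstorp \cite{Kn} showed that undecidability persists in every variety of associative BAOs containing the complex algebra of $(\Pow(\N),\cup)$. Since this frame is a direct power of the two-element semilattice, one may ask which other semigroups would serve. We answer this question completely.

\begin{quote}
\emph{Let $\cC$ be a class of semigroups closed under finite direct products. Every variety of associative BAOs containing the complex algebras of $\cC$ has an undecidable equational theory if and only if, for every $m\geq3$, the product $x_1\cdots x_m$ depends in $\cC$ on at least three of its factors.}
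\end{quote}

This is part of Theorem~\ref{th:main}. Its consequences include the following.
\begin{itemize}
\item The main theorem of \cite{Kn} holds for $S^{\N}$ in place of $(\Pow(\N),\cup)$ exactly when the semigroup $S$ satisfies the three-factor condition (Cor.~\ref{cor:powers}).
\item Its hypothesis can be strictly weakened, since finite powersets suffice (Cor.~\ref{cor:finite}).
\item The logics of finite semilattices and of finite lattices are not recursively enumerable (Cor.~\ref{cor:nonre}).
\item Undecidability is forced even by semigroups satisfying $xyzu=xyz$ or $xyzu=xyu$, which contain no nontrivial semilattice or group (Ex.~\ref{ex:small}).
\end{itemize}

The earlier theorems of this kind give sufficient conditions. Those of \cite{K93,K95} involve embedded semigroups and groups (see also \cite[\S7.2]{JL}), and we claim no novelty for the instances covered there, such as groups. Galatos, Jipsen, Knudstorp and Ramanayake \cite{GJKR} obtain an undecidable interval from the finite subsets of $\N$, but their formulas use the residuals of the product, which our language lacks. The undecidability of Medvedev's logic \cite{AKn,Paw} yields that of the logic of the finite frames $(\Pow(X)\setminus\{\varnothing\},\cup)$, but it does not by itself cover the weaker associative logics. For complex algebras of semigroups in general, see \cite{Jip}.

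Section~\ref{sec:prelim} fixes the setting and collects some facts about semigroup identities. Section~\ref{sec:method} states an encoding lemma and a filtration lemma, and derives the theorem and its consequences from them. The two lemmas are proved in Sections~\ref{sec:encoding} and~\ref{sec:filtration}. Section~\ref{sec:features} discusses the dividing line and what remains open.

\section{Preliminaries}\label{sec:prelim}

\begin{Definition}[Logics and algebras]
Formulas are built from variables with the Boolean connectives and a binary diamond $\circ$. The logic $\AK$ is the least normal modal logic containing $(p\circ q)\circ r\leftrightarrow p\circ(q\circ r)$, and an \emph{associative logic} is a normal extension of $\AK$. An \emph{associative BAO} is a Boolean algebra with an associative binary operation that preserves finite joins, including the empty join, in each argument.
\end{Definition}

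\begin{Definition}[Frames]
An \emph{associative frame} is a set $X$ with a map $X\times X\to\Pow(X)$, written $(x,y)\mapsto xy$, such that $(xy)z=x(yz)$. Here $YZ=\bigcup\{yz\mid y\in Y,z\in Z\}$ for $Y,Z\subseteq X$, and points are identified with singletons. The \emph{complex algebra} of $X$ is $\Pow(X)$ with this product, which interprets $\circ$. The set of formulas valid in a class $\cC$ of frames is denoted $\Log(\cC)$. Semigroups are regarded as frames in which all products of points are singletons.
\end{Definition}

We use two standard facts \cite{BRV,Kn}. The logic $\AK$ is the logic of all associative frames. Associative logics correspond bijectively to varieties of associative BAOs; a logic is decidable iff the equational theory of its variety is, and it is contained in $\Log(\cC)$ iff its variety contains the complex algebras of $\cC$.

From now on $\cC$ is a nonempty class of semigroups. It is \emph{product-closed} if the direct product of any two members is isomorphic to a member. For words $u,v$, we write $u\approx v$ if this identity holds throughout $\cC$. A word is \emph{linear} if no letter occurs in it twice.

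\begin{Definition}[Three-factor property]
Position $i$ is \emph{idle} in $x_1\cdots x_m$ if
\[
x_1\cdots x_m\approx x_1\cdots x_{i-1}\,y\,x_{i+1}\cdots x_m .
\]
The class $\cC$ has the \emph{three-factor property} if, for every $m\geq3$, at least three positions in $x_1\cdots x_m$ are not idle. A semigroup $S$ has the property if $\{S\}$ does.
\end{Definition}

\begin{Lemma}\label{lm:separate}
Let $\cC$ be product-closed and let $U$ be a finite set of words. The letters can be evaluated in some $S\in\cC$ so that $u,v\in U$ have the same value only if $u\approx v$.
\end{Lemma}
\begin{proof}
Choose a counterexample for each pair with $u\not\approx v$ and take their direct product.
\end{proof}

\begin{Lemma}\label{lm:content}
Suppose that no position in any product is idle. If $u$ is linear and $u\approx v$, then every letter of $u$ occurs in $v$, and every letter occurring exactly once in $v$ occurs in $u$.
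\end{Lemma}
\begin{proof}
A letter of $u$ missing from $v$ would occupy an idle position. Next suppose that $u\approx syt$, where $s,t$ may be empty and the letter $y$ does not occur in $u,s,t$. Let $u',s',t'$ be copies of $u,s,t$ on fresh letters, and let $z$ be another fresh letter. Then
\[
uzu'\approx (syt)\,z\,(s'(yt)t')=s\,(ytzs'y)\,t\,t'\approx ut'.
\]
So the position of $z$ in the linear word $uzu'$ is idle, a contradiction.
\end{proof}

For the rest of this section, suppose that position $i$ is idle in $x_1\cdots x_m$ for some $i$ and $m$. The members of $\cC$ are then generalised definite semigroups \cite{Eil}, and we recall their structure. Let $S\in\cC$, let $a,b$ be products of $m$ elements of $S$, and let $s\in S$. Then $asb=ab$, since both sides are products of $m$ factors that agree outside position $i$. Put $n=3m$ and let $K$ be the ideal of all products of $n$ elements of $S$. It follows that
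\begin{equation}\label{eq:kernel}
kk=k\quad\text{and}\quad ksk'=kk'\qquad(k,k'\in K,\ s\in S).
\end{equation}
In particular, $K$ is the set of idempotents of $S$.

\begin{Definition}[Degrees]
The \emph{left degree} $\ell$ of $\cC$ is the least $d\geq0$ such that
\[
s_1\cdots s_d\,k\,k''=s_1\cdots s_d\,k'\,k''
\]
for all $S\in\cC$, all $s_1,\dots,s_d\in S$ and all $k,k',k''\in K$. The \emph{right degree} $r$ is defined by the mirror image of this condition.
\end{Definition}
The condition holds for $d=n$ by \eqref{eq:kernel}, and it persists when $d$ increases.

\begin{Lemma}\label{lm:degrees}
The class $\cC$ has the three-factor property iff $\ell+r\geq3$.
\end{Lemma}
\begin{proof}
Suppose that position $j$ is idle in a product of length $m'$. Substitute $k''$ for all later factors and multiply by $k''$ on the right. This shows that $\ell<j$, and symmetrically $j\leq m'-r$. Hence at least $\min(m',\ell+r)$ positions are not idle.

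Conversely, if $u$ and $v$ are products of $\ell$ and $r$ elements, respectively, then $ukv=ukkv=uk'kv=uk'k'v=uk'v$ for $k,k'\in K$. So at most $\ell+r$ positions are not idle in the product of length $\ell+n+r\geq3$.
\end{proof}

\begin{Lemma}\label{lm:prefix}
Let $u\approx v$ be distinct words with longest common prefix $w$. If $u$ is linear or $|w|\leq1$, then $|w|\geq\ell$. The same holds for suffixes and $r$.
\end{Lemma}
\begin{proof}
After appending a fresh letter to both words, write $u=wsyu'$ and $v=wty'v'$. Here $s,t$ are possibly empty words in the letters of $w$, and $y,y'$ are letters not in $w$. Under either hypothesis, $w$ is linear and one of $s,t$ is empty, say $s$. Evaluate the letters of $w$ arbitrarily in some $S\in\cC$.

If $y\neq y'$, put $y=k$ and $y'=k'$ and multiply by $k''$. By \eqref{eq:kernel}, $wkk''=wtk'k''$. If $y=y'$, then $t$ is nonempty, and in the same way $wkk''=wtkk''$ for all $k\in K$. Iterating this gives $wkk''=wt^nkk''=wt^nk''$. In both cases $wkk''$ is independent of $k$. As $w$ is linear, $\ell\leq|w|$.
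\end{proof}

\section{Method and scope}\label{sec:method}

Since $\cC$ may consist of finite semigroups, we use recursive inseparability instead of tilings of the quadrant. A convenient intermediate problem concerns words that avoid a linear language.

\begin{Definition}[Grammars and runs]
A \emph{grammar} $\Gamma$ has a finite alphabet $\Sigma$ containing two distinct special letters $\ini$ and $\acc$, finitely many nonterminals including a start symbol $A_0$, and finitely many rules of the forms $A\to a$, $A\to aB$ and $A\to Ba$, where $a\in\Sigma$. A word is \emph{clean} if none of its contiguous subwords is derivable from $A_0$. A \emph{run} of $\Gamma$ is a clean word $w_0w_1\cdots$ that begins with $\ini$, has no two equal adjacent letters, and is either infinite or ends with $\acc$.
\end{Definition}

Consider deterministic two-counter machines, started with empty counters, with one accepting and one rejecting halting state. These machines simulate Turing machines \cite{Min}. Hence no decidable set contains all machines that reject and no machine that accepts. The next lemma is a version of the familiar description of invalid computations by linear languages \cite{BB}.

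\begin{Lemma}\label{lm:machines}
From a two-counter machine one can compute a grammar that has a finite run if the machine accepts, and no run if the machine rejects.
\end{Lemma}
\begin{proof}
Let $\ini$ be the initial state, which we may assume is non-halting and never re-entered, and let $\acc$ be the accepting state. Code counter values $c,d$ by $m=2^c3^d$. A step from a non-halting state $q$ leads to a state $\sigma(q,m)$ and multiplies $m$ by some $\kappa(q,m)\in\{1,2,3,\frac12,\frac13\}$. Both depend only on $q$ and on whether $2$ and $3$ divide $m$, so they are defined for all $m\geq0$.

The alphabet consists of the states and the digits $0,1$. Write $[m]$ for any word of $m$ digits. Forbid the rejecting state, the words $\ini q'$ and $\ini[2]$, and the words
\begin{align*}
&q[m]q' &&\text{with } q'\neq\sigma(q,m),\\
&q[m]q'[j] &&\text{with } j>\kappa(q,m)\,m,\\
&q[m]q'[j]q'' &&\text{with } j<\kappa(q,m)\,m,
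\end{align*}
where $q,q',q''$ are states and $q$ is non-halting. For fixed states and a fixed residue of $m$ modulo $6$, each family is a linear language: match six digits to the left of $q'$ against $6\kappa$ digits to its right. So one can compute a grammar deriving exactly the forbidden words.

By induction on the number of steps, a clean word beginning with $\ini$ follows the history $\ini[1]q_1[m_1]q_2[m_2]\cdots$ of the computation for as long as that history lasts. If the machine rejects, such a word must end before the rejecting state, so it is not a run. If the machine accepts, write the history with alternating digits and stop at $\acc$. This is a finite run.
\end{proof}

The two main lemmas are as follows.

\begin{Lemma}[Encoding]\label{lm:encoding}
Let $\cC$ be product-closed and have the three-factor property. From a grammar $\Gamma$ one can compute a formula $\phi_\Gamma$ such that:
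\begin{enumerate}
\item[(a)] if an associative frame refutes $\phi_\Gamma$, then $\Gamma$ has a run;
\item[(b)] if $\Gamma$ has a finite run, then a member of $\cC$ refutes $\phi_\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}[Filtration]\label{lm:filtration}
Every class of semigroups without the three-factor property is contained in a class of associative frames whose logic is decidable and has the finite model property.
\end{Lemma}

\begin{Theorem}\label{th:main}
For a product-closed class $\cC$ of semigroups, the following are equivalent.
\begin{enumerate}
\item[(i)] Every variety of associative BAOs containing the complex algebras of $\cC$ has an undecidable equational theory.
\item[(ii)] Every associative logic contained in $\Log(\cC)$ is undecidable.
\item[(iii)] There is no decidable set of formulas $\Delta$ with $\AK\subseteq\Delta\subseteq\Log(\cC)$.
\item[(iv)] The class $\cC$ has the three-factor property.
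\end{enumerate}
\end{Theorem}
\begin{proof}
The correspondence between logics and varieties gives (i)$\Leftrightarrow$(ii). Clearly (iii) implies (ii), and (ii) implies (iv) by Lemma~\ref{lm:filtration}.

Assume (iv), and let $\AK\subseteq\Delta\subseteq\Log(\cC)$. Given a machine, compute $\Gamma$ by Lemma~\ref{lm:machines} and $\phi_\Gamma$ by Lemma~\ref{lm:encoding}. If the machine rejects, then $\phi_\Gamma\in\AK\subseteq\Delta$. If it accepts, then $\phi_\Gamma\notin\Log(\cC)$, so $\phi_\Gamma\notin\Delta$. Hence $\Delta$ is undecidable.
\end{proof}

\begin{Corollary}\label{cor:powers}
Let $S$ be a semigroup. Every associative logic valid over $S^\N$ is undecidable iff $S$ has the three-factor property. The same holds for the class of finite direct powers of $S$.
\end{Corollary}
\begin{proof}
Both $\{S^\N\}$ and the class of finite direct powers are product-closed and satisfy the same identities as $S$.
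\end{proof}

In the two-element semilattice no position is idle, which gives the next result.

\begin{Corollary}\label{cor:finite}
Every associative logic valid over all finite frames $(\Pow(X),\cup)$ is undecidable.
\end{Corollary}

These frames are generated subframes of $(\Pow(\N),\cup)$, so the corollary implies the main theorem of \cite{Kn}. Its hypothesis is strictly weaker. Indeed, Grzegorczyk's formula for $\Diamond\varphi:=\varphi\circ\top$ is valid over the finite powersets but not over $(\Pow(\N),\cup)$.

\begin{Corollary}\label{cor:nonre}
Let $\mathsf D$ be a decidable class of finite associative frames containing all finite direct powers of a semigroup with the three-factor property. Then $\Log(\mathsf D)$ is not recursively enumerable. This applies to finite semilattices and to the join-reducts of finite lattices, finite distributive lattices and finite Boolean algebras.
\end{Corollary}
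\begin{proof}
The logic is undecidable, and its complement is recursively enumerable.
\end{proof}

The condition is easy to read off in familiar cases. By \eqref{eq:kernel}, a class of bands lacks the three-factor property iff all its members are rectangular bands. A class of commutative semigroups lacks it iff its members are nilpotent of bounded degree. A class of monoids lacks it iff its members are trivial. The following examples lie closer to the boundary.

\begin{Example}\label{ex:small}
For $d\geq2$, let $T_d$ be the semigroup of maps on $\{0,\dots,d\}$ generated by the constant maps and $i\mapsto\max(i-1,0)$, with $(fg)(i)=f(g(i))$. It has $2d$ elements, and a long product depends on exactly its first $d$ factors. Let $Z$ be the two-element semigroup with $xy=y$. Some decidable associative logic is valid over $T_2^\N$, and some is valid over $Z^\N$. None is valid over $T_3^\N$, and none is valid over $(T_2\times Z)^\N$.
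\end{Example}

\section{Proof of the encoding lemma}\label{sec:encoding}

Reversing all products preserves associativity of frames and exchanges $\ell$ and $r$. By Lemma~\ref{lm:degrees}, it therefore suffices to treat three cases:
\begin{enumerate}
\item[(I)] no position in any product is idle, or $\ell=r=2$;
\item[(II)] $\ell\geq3$;
\item[(III)] $\ell=2$ and $r=1$.
\end{enumerate}
In case (I) we use a finite version of the argument of \cite{Kn}, where left and right multiplication supply the two directions of a grid, and associativity completes a staircase to a full grid. In case (II) both directions must come from left multiplication. In case (III) we encode derivations directly, as compositions of relations.

\subsection{Systems}
A \emph{system} is a finite set of inclusions $t\subseteq t'$ between terms built from variables and $\varnothing$ by $\cup$, $\cap$, $\setminus$ and product. Products bind more tightly than the Boolean operations. A \emph{solution} in a frame is a valuation that satisfies all the inclusions and makes the distinguished variable $D_\ini$ nonempty. Since only relative complements occur, a solution in a subsemigroup is also a solution in the whole semigroup.

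Read terms as formulas and let $\beta$ be the disjunction of all $t\land\neg t'$ with $t\subseteq t'$ in the system. Using the box of \cite{Kn}, associate with the system the formula
\[
\neg\bigl(D_\ini\land\neg\beta\land\neg(\top\circ\beta)\land\neg(\beta\circ\top)\land\neg(\top\circ\beta\circ\top)\bigr).
\]
A frame with a solution refutes this formula. Conversely, suppose that it fails at a point $z$ of an associative frame $X$, and put
\[
Y=\{y\in X\mid z\in\{y\}\cup Xy\cup yX\cup XyX\}.
\]
If $y\in Y$ and $y\in ab$, then $a,b\in Y$. So $Y$ is a generated subframe, it is associative, and the restricted valuation is a solution in $Y$.

It is thus enough to compute from $\Gamma$ a system with two properties: a solution in any associative frame yields a run, and a finite run yields a solution in a member of $\cC$.

\subsection{Grids}
An \emph{edge} of $\{0,\dots,N\}^2$ leads from $(i,j)$ to $(i+1,j)$, in which case it is \emph{horizontal}, or to $(i,j+1)$, in which case it is \emph{vertical}.

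\begin{Definition}[Grids]
Let $g_{ij}$, for $0\leq i,j\leq N$, be distinct elements of a semigroup.

They form a \emph{two-sided $N$-grid} if there are elements $h_i,v_j$, for $i,j<N$, such that $g_{ij}=h_ig_{i+1,j}$ for $i<N$, $g_{ij}=g_{i,j+1}v_j$ for $j<N$, and:
\begin{enumerate}
\item[(T1)] if $g_{ij}=h_pg_{i'j'}$ and $i'\notin\{i,p\}$, then $(i',j')=(i+1,j)$;
\item[(T2)] if $g_{ij}=g_{i'j'}v_q$ and $j'\notin\{j,q\}$, then $(i',j')=(i,j+1)$;
\item[(T3)] if $g_{ij}=h_pg_{i'j'}v_q$, $i'\notin\{i,p\}$ and $j'\notin\{j,q\}$, then $(i',j')=(i+1,j+1)$ and $q=j$.
\end{enumerate}

They form a \emph{left $N$-grid} if there is an element $s_e$ for every edge $e$ such that, for all points $p,q$ of the square:
\begin{enumerate}
\item[(L1)] $g_p=s_eg_q$ iff $e$ leads from $p$ to $q$;
\item[(L2)] the two paths around each unit square have the same product;
\item[(L3)] if $g_p=s_es_{e'}g_q$ and $e,e'$ have different directions, then $e,e'$ is a path from $p$ to $q$.
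\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lm:gridcode}
The conclusion of Lemma~\ref{lm:encoding} holds for any class of semigroups whose members contain two-sided $N$-grids for all $N$, or left $N$-grids for all $N$.
\end{Lemma}
\begin{proof}
Write $V*Z$ for $ZV$ in the two-sided case and for $VZ$ in the left case. Take variables $G_{ab},D_a,H_a,V_a$ for $a,b\in\Sigma$, and $E_A$ for each nonterminal $A$. The system is as follows, for all letters $a\neq a'$ and $b\neq b'$:
\begin{align}
&D_a\subseteq G_{aa},\qquad E_{A_0}=\varnothing,\label{g1}\\
&D_a\subseteq\textstyle\bigcup_{c\neq a}H_a(G_{ca}\cap V_a*D_c)&&\text{if }a\neq\acc,\label{g2}\\
&G_{ab}\cap H_a\bigl((V_b*G_{a'b'})\setminus G_{a'b}\bigr)=\varnothing,\label{g3}\\
&G_{ab}\cap(V_bH_a\setminus H_aV_b)G_{a'b'}=\varnothing&&\text{in the left case only},\label{g4}\\
&D_a\subseteq E_A&&\text{for each rule }A\to a,\label{g5}\\
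&G_{ab}\cap V_b*(G_{ab'}\cap E_B)\subseteq E_A&&\text{for each rule }A\to bB,\label{g6}\\
&G_{ab}\cap E_B\cap H_a(G_{a'b}\setminus E_A)=\varnothing&&\text{for each rule }A\to Ba'.\label{g7}
\end{align}

\emph{From a solution to a run.} Start in $D_\ini$ and apply \eqref{g2} repeatedly, stopping if $\acc$ is reached. This produces a word $w=w_0w_1\cdots$ with no equal adjacent letters, together with points $z_{ii}\in D_{w_i}$ and $z_{i+1,i}$. We extend these to points $z_{ij}$, for all positions $j\leq i$ of $w$, such that
\[
z_{ij}\in G_{w_iw_j},\qquad z_{ij}\in H_{w_i}z_{i+1,j},\qquad z_{ij}\in V_{w_j}*z_{i,j+1}
\]
whenever the indices are in range.

The construction is by induction on the difference of the indices. To find $z_{i+1,j}$ for $j<i$, put $(a,a',b,b')=(w_i,w_{i+1},w_j,w_{j+1})$. Passing through $z_{i,j+1}$, we already have $z_{ij}\in V_b*(H_az_{i+1,j+1})$. It follows that
\[
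z_{ij}\in H_a(V_b*z_{i+1,j+1}).
\]
In the two-sided case this is associativity. In the left case, $z_{ij}\in uz_{i+1,j+1}$ for some $u\in V_bH_a$, and $u\in H_aV_b$ by \eqref{g4}. Choose $z_{i+1,j}\in V_b*z_{i+1,j+1}$ with $z_{ij}\in H_az_{i+1,j}$. By \eqref{g3}, this point lies in $G_{a'b}$.

An induction on derivations, using \eqref{g5}--\eqref{g7}, shows that $z_{ij}\in E_A$ whenever $A$ derives $w_j\cdots w_i$. Since $E_{A_0}$ is empty, $w$ is a run.

\emph{From a finite run to a solution.} Let $w_0\cdots w_N$ be a run and take an $N$-grid. Put
\begin{gather*}
G_{ab}=\{g_{ij}\mid w_i=a,\ w_j=b\},\qquad D_a=\{g_{ii}\mid w_i=a\},\\
E_A=\{g_{ij}\mid j\leq i\text{ and }A\text{ derives }w_j\cdots w_i\}.
\end{gather*}
In the two-sided case, put $H_a=\{h_i\mid w_i=a\}$ and $V_b=\{v_j\mid w_j=b\}$. In the left case, let $H_a$ consist of the $s_e$ with $e$ horizontal and starting at some $(i,j)$ with $w_i=a$. Let $V_b$ consist of the $s_e$ with $e$ vertical and starting at some $(i,j)$ with $w_j=b$.

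Conditions \eqref{g1}, \eqref{g2} and \eqref{g5} are immediate. For the others, use (T1)--(T3), whose side conditions follow from $a\neq a'$ and $b\neq b'$, or use (L1) and (L3). They show that a factorisation of $g_{ij}$ of the kind appearing in \eqref{g3}, \eqref{g6} or \eqref{g7} has as its bracketed factor $g_{i+1,j}\in G_{a'b}$, $g_{i,j+1}$ or $g_{i+1,j}$, respectively. So these three conditions hold. Finally, \eqref{g4} follows from (L3) and (L2).
\end{proof}

\begin{Lemma}\label{lm:grids}
Let $\cC$ be product-closed. For every $N$, some member of $\cC$ contains a two-sided $N$-grid in case \textup{(I)}, and a left $N$-grid in case \textup{(II)}.
\end{Lemma}
\begin{proof}
\emph{Case (I).} Consider the words
\[
g_{ij}=x_i\cdots x_{N+1}\,y_{N+1}\cdots y_j,\qquad h_i=x_i,\qquad v_j=y_j.
\]
By Lemma~\ref{lm:separate}, it suffices to verify the grid conditions with $\approx$ in place of equality. Suppose that $g_{ij}\approx u$, where $u$ is $g_{i'j'}$, possibly preceded by $x_p$ with $i'\notin\{i,p\}$, and possibly followed by $y_q$ with $j'\notin\{j,q\}$. We claim that $i'=i$ if $x_p$ is absent, and that $p=i$ and $i'=i+1$ if it is present.

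If $\ell=r=2$, compare the first two letters by Lemma~\ref{lm:prefix}. Otherwise, apply Lemma~\ref{lm:content}. The letter $x_{i'}$ occurs exactly once in $u$, so $i'\geq i$. Each of $x_i,\dots,x_{i'-1}$ occurs in $u$, and can only do so as $x_p$. This proves the claim. Together with its mirror image, the claim gives distinctness and (T1)--(T3).

\emph{Case (II).} Order $\{0,\dots,N\}^2$ componentwise and put $m=(N+1)^2$. Let $\mathcal F$ be the set of strictly order-preserving maps from this poset to $\{1,\dots,m\}$. For $f\in\mathcal F$ and an edge $e$ from $p$ to $p'$, put
\[
g^f_p=x_{f(p)}\cdots x_{m+2},\qquad s^f_e=x_{f(p)}\cdots x_{f(p')-1}.
\]
Apply Lemma~\ref{lm:separate} to all words of length at most $3(m+2)$ in these letters, obtaining $S\in\cC$. Let $g_p$ and $s_e$ be the elements of the direct power $S^{\mathcal F}$ with the above coordinates. Then (L2) holds, as does the direction of (L1) from right to left.

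By Lemma~\ref{lm:prefix}, any word equivalent to $g^f_p$ has the same first three letters as $g^f_p$. Taking $f$ injective shows that the $g_p$ are distinct. Suppose that $g_p=s_eg_q$ or $g_p=s_es_{e'}g_q$, where $e$ leads from $p_1$ to $p_2$. Every interval of a finite poset is consecutive in some linear extension. So there is an injective $f\in\mathcal F$ with $f(p_2)=f(p_1)+1$. In this coordinate, the first letters give $p_1=p$. The second letters give $q=p_2$ for the first equation, which proves (L1). For the second equation, they show that $e'$ starts at $p_2$.

If $e,e'$ have different directions, then $e'$ ends at $p_3=p+(1,1)$. Take a linear extension in which the four points of the interval $[p,p_3]$ are consecutive, and merge the ranks of the two middle points. This gives $f\in\mathcal F$ such that $f(p_2)=f(p)+1$, and $p_3$ is the only point with value $f(p)+2$. The third letters now give $q=p_3$, which proves (L3).
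\end{proof}

\subsection{The case \texorpdfstring{$\ell=2$, $r=1$}{l=2, r=1}}
Fix $n\geq3$ as in \eqref{eq:kernel}. We will turn the rules of $\Gamma$ into inclusions between relations, as is done in grammar logics \cite{FP}. In the intended solution, an element carries three indices: its first letter, its second letter and a column. Right multiplication preserves the first two, while left multiplication by a letter shifts the first index into second place. This lets us compose binary relations on indices.

Take variables $P,M,Q,G,D$, variables $D_a$ for $a\in\Sigma$, and variables $R_\xi,C_\xi$ for every symbol $\xi$, terminal or nonterminal. Let $J(Z)$ be the result of applying the operation $Z\mapsto Q\cap PZ$ exactly $n-1$ times, and put
\[
\langle\xi\rangle Z=J(R_\xi\cap PZ).
\]
Both operations preserve arbitrary unions. Writing $P^n$ for the $n$-fold product, the system is:
\begin{align}
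&PP\cup PM\cup G\subseteq M,\quad GG\subseteq G,\quad QG\subseteq Q,\label{c1}\\
&U\cap(M\setminus U)G=\varnothing&&\text{for }U=Q\text{ and all }U=R_\xi,\label{c2}\\
&Q\cap P^n\subseteq G\subseteq J(P),\quad D_a\subseteq D\subseteq G,\label{c3}\\
&D_a\subseteq\textstyle\bigcup_{c\neq a}(\langle a\rangle D_c)G&&\text{if }a\neq\acc,\label{c4}\\
&D_\acc\subseteq(\langle\acc\rangle D)G,\quad C_{A_0}=\varnothing,\label{c5}\\
&\langle\xi\rangle D\subseteq C_\xi,\quad C_\xi\cap J(PD\setminus R_\xi)=\varnothing,\label{c6}\\
&C_a\subseteq C_A&&\text{for each rule }A\to a,\label{c7}\\
&\langle\xi\rangle(G\cap C_\eta)\subseteq C_A&&\text{for each rule }A\to\xi\eta.\label{c8}
\end{align}

\begin{Lemma}\label{lm:sound}
If this system has a solution in an associative frame, then $\Gamma$ has a run.
\end{Lemma}
\begin{proof}
We first show that, for $z\in G$ and $d\in D$,
\[
\text{(a) }\langle\xi\rangle z\subseteq Gz,\qquad
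\text{(b) }\langle\xi\rangle d=C_\xi\cap Gd,\qquad
\text{(c) }\langle\xi\rangle(zG)\subseteq(\langle\xi\rangle z)G.
\]
For (a), a point of $\langle\xi\rangle z$ lies in $Q\cap uz$ for some $u\in P^n\subseteq M$. Then $u\in Q$ by \eqref{c2}, so $u\in G$ by \eqref{c3}.

For (b), the inclusion from left to right follows from (a) and \eqref{c6}. Since $QG\subseteq Q$, we have $(Q\cap PZ)d\subseteq Q\cap P(Zd)$ for every set $Z$. Therefore
\[
Gd\subseteq J(P)d\subseteq J(Pd)=\langle\xi\rangle d\cup J(Pd\setminus R_\xi),
\]
and \eqref{c6} gives the converse inclusion.

For (c), let $Z\subseteq M$ and let $U$ be $Q$ or $R_\xi$. Since $PZ\subseteq M$, condition \eqref{c2} gives $U\cap P(ZG)\subseteq(U\cap PZ)G$. Apply this $n$ times, starting with $Z=\{z\}$.

Now start in $D_\ini$ and apply \eqref{c4} repeatedly, finishing with \eqref{c5} if $\acc$ is reached. We obtain a word $w=w_0w_1\cdots$ with no equal adjacent letters, and points $d_i\in D$ such that $d_i\in(\langle w_i\rangle d_{i+1})G$ for every position $i$ of $w$. We claim that
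\[
d_i\in(\langle\xi\rangle d_j)G\quad\text{whenever $\xi$ derives }w_i\cdots w_{j-1}.
\]
The proof is by induction on the derivation. For terminals the claim holds by construction, and a rule $A\to a$ is handled by (b) and \eqref{c7}. For a rule $A\to\xi\eta$, suppose that $d_i\in(\langle\xi\rangle d_h)G$ and $d_h\in(\langle\eta\rangle d_j)G$. Choose $z\in\langle\eta\rangle d_j$ with $d_h\in zG$. By (b), $z\in C_\eta\cap Gd_j\subseteq G$. By (c) and $GG\subseteq G$, we get $d_i\in(\langle\xi\rangle z)G$. Moreover, \eqref{c8}, (a) and (b) give
\[
\langle\xi\rangle z\subseteq C_A\cap Gz\subseteq C_A\cap Gd_j=\langle A\rangle d_j.
\]
This proves the claim. Since $\langle A_0\rangle d_j\subseteq C_{A_0}=\varnothing$, the word $w$ is a run.
\end{proof}

\begin{Lemma}\label{lm:complete}
Let $\cC$ be product-closed with $\ell=2$ and $r=1$. If $\Gamma$ has a finite run, then the system has a solution in a member of $\cC$.
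\end{Lemma}
\begin{proof}
Let $w_0\cdots w_N$ be a run and put $I=\{0,\dots,N+1\}$. We first construct a suitable subsemigroup of a member of $\cC$.

Since $r>0$, some member has idempotents $k,k',k''$ with $k''k\neq k''k'$. By \eqref{eq:kernel}, these two products form a semigroup satisfying $xy=y$. Taking a direct power, we see that $I$ with the operation $xy=y$ embeds in a member of $\cC$.

Since $\ell>1$, there are $S\in\cC$, $a\in S$ and $k_1,k_2,k_3\in K$ with $ak_1k_3\neq ak_2k_3$. Since $r\leq1$, we have $kst=k(ks)t=kkt=kt$ for $k\in K$ and $s,t\in S$. Hence
\[
S_0=\{s\in S\mid ks=ka\text{ for all }k\in K\}
\]
is a left ideal containing $a$. For $u\in S_0\cap K$ and $s\in S_0$, we have $us=ua=uu=u$. Thus $S_0$ satisfies the identity $x_1\cdots x_ny=x_1\cdots x_n$. The elements $u_1=k_1a$ and $u_2=k_2a$ lie in $S_0\cap K$, and $au_1\neq au_2$ because $au_ik_3=ak_ik_3$. So $S_0$ also has left degree $2$.

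Let $F$ be the free semigroup on generators $e_i$, $i\in I$, in the variety generated by $S_0$. Every element is represented by a word of length at most $n$. By Lemma~\ref{lm:separate}, applied to the finite direct powers of $S_0$, the semigroup $F$ embeds in such a power. By Lemma~\ref{lm:prefix}, distinct words that are equal in $F$ have a common prefix of length at least $2$. Also, a word $e_ie_iu$ of length at least $n$ equals $e_i^n$ in $F$, since
\[
e_ie_iu=e_ie_i(ue_i^n)e_i^n=e_ie_i\,e_i^n\,e_i^n=e_i^n.
\]
The semigroup $F\times I$, with $(u,q)(u',q')=(uu',q')$, embeds in a member of $\cC$. We solve the system there.

Write $\xi[i,j]$ if $i<j$ and $\xi$ derives $w_i\cdots w_{j-1}$. With $i,j,q$ ranging over $I$, and $u$ over possibly empty words, put
\begin{align*}
P&=\{(e_i,q)\},& M&=\{(e_ie_ju,q)\},\\
Q&=\{(e_ie_iu,q)\},& R_\xi&=\{(e_ie_ju,q)\mid\xi[i,j]\},\\
G&=\{(e_i^n,q)\},& C_\xi&=\{(e_i^n,q)\mid\xi[i,q]\},\\
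D&=\{(e_i^n,i)\},& D_b&=\{(e_i^n,i)\mid i\leq N,\ w_i=b\}.
\end{align*}
The operation $J$ sends $(e_iu,q)$ to $(e_i^nu,q)=(e_i^n,q)$. Together with the properties of $F$ just established, this gives \eqref{c1}--\eqref{c3}, as well as
\begin{align*}
\langle\xi\rangle(e_j^n,q)&=\{(e_i^n,q)\mid\xi[i,j]\},\\
J(PD\setminus R_\xi)&=\{(e_i^n,j)\mid\text{not }\xi[i,j]\}.
\end{align*}
Conditions \eqref{c6}--\eqref{c8} follow from these equalities. For $i\leq N$, we have
\[
(e_i^n,i)=(e_i^n,i+1)(e_i^n,i)\quad\text{and}\quad(e_i^n,i+1)\in\langle w_i\rangle(e_{i+1}^n,i+1).
\]
Since $w_0\cdots w_N$ is a run, this gives \eqref{c4} and \eqref{c5}.
\end{proof}

Lemmas~\ref{lm:gridcode} and~\ref{lm:grids} settle cases (I) and (II), and Lemmas~\ref{lm:sound} and~\ref{lm:complete} settle case (III). This proves Lemma~\ref{lm:encoding}.

\section{Proof of the filtration lemma}\label{sec:filtration}

A filtration of a semigroup need not be a semigroup, so we pass to larger classes of frames. In this section $X^m$ denotes the $m$-fold product $X\cdots X$.

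\begin{Definition}
An \emph{$n$-frame} is an associative frame $X$ in which every product $xy$ is nonempty, together with a set $K\subseteq X$ such that $X^n\cup XK\cup KX\subseteq K$. It has \emph{type A} if:
\begin{enumerate}
\item[(A1)] $kx=\{k\}$ for $k\in K$ and $x\in X$;
\item[(A2)] $uk=uk'$ for $u\in XX$ and $k,k'\in K$.
\end{enumerate}
It has \emph{type B} if:
\begin{enumerate}
\item[(B1)] $k'\in kK$ and $k'\in Kk$ define equivalence relations on $K$, whose classes are called \emph{rows} and \emph{columns}, respectively;
\item[(B2)] $xy=xK\cap Ky$ whenever $x\in K$ or $y\in K$.
\end{enumerate}
\end{Definition}

Suppose that $\cC$ lacks the three-factor property. Then some position is idle, so \eqref{eq:kernel} holds for some $n$, and $\ell+r\leq2$ by Lemma~\ref{lm:degrees}. Up to mirror image, either $r=0$ and $\ell\leq2$, or $\ell=r=1$.

In the first case, every member of $\cC$ is an $n$-frame of type A. Indeed, $kx=k(kx)=kk=k$, and $uk=ukk=uk'k=uk'$ when $u$ is a product of two elements. In the second case, every member is an $n$-frame of type B. Here (B1) follows from \eqref{eq:kernel}. For (B2), let $y\in K$, the other case being symmetric. Then $xy=xyy\in xK\cap Ky$. If $z=xk=k'y$, then $z=zy=xky=xyy=xy$.

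It remains to prove the following.

\begin{Lemma}\label{lm:small}
A formula $\varphi$ refuted in an $n$-frame of type A or B is refuted in a finite $n$-frame of the same type, whose size is bounded by a computable function of $\varphi$ and $n$.
\end{Lemma}
\begin{proof}
Fix a valuation refuting $\varphi$ in $(X,K)$.

\textbf{A finite partition.} Let $\Pi_0$ partition $X$ according to membership in $K$ and the truth values of the subformulas of $\varphi$. A \emph{block} of a partition refining $\Pi_0$ is either the whole set $K$ or a cell disjoint from $K$. Obtain $\Pi_{i+1}$ by splitting the cells of $\Pi_i$ according to membership in all products of two blocks of $\Pi_i$.

For $x\notin K$, let the \emph{depth} of $x$ be the largest $m$ with $x\in X^m$, so that $1\leq m<n$. If $x\in yz$, then $y$ and $z$ lie outside $K$ and have smaller depth. We claim that points $x,x'\notin K$ of depth at most $i$ that share a cell of $\Pi_i$ also share a cell of $\Pi_{i+1}$. This is vacuous for $i=0$. For $i>0$, suppose that $x\in yz$. Then $x'\in y'z'$ for some $y',z'$ in the $\Pi_{i-1}$-cells of $y,z$, respectively. By induction, $y',z'$ lie in the $\Pi_i$-cells of $y,z$. The claim follows by symmetry.

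Thus $\Pi_n$ and $\Pi:=\Pi_{n+1}$ have the same blocks, and so
\begin{equation}\label{eq:blocks}
\text{the product of two blocks of $\Pi$ is a union of cells of $\Pi$.}
\end{equation}
The number of cells of $\Pi$ is computably bounded.

\textbf{Filtrations.} In each case we define a partition $W$ that refines $\Pi$ and agrees with it outside $K$. Write $K'$ for the set of cells of $W$ inside $K$, and $\hat x$ for the cell of $\Pi$ containing $x\in W$. Juxtaposition continues to denote products of subsets of $X$. We equip $W$ with an operation $\odot$ satisfying:
\begin{enumerate}
\item[(F1)] if $z$ meets $xy$, then $z\in x\odot y$;
\item[(F2)] if $z\in x\odot y$, then $z$ meets $\hat x\hat y$.
\end{enumerate}
By the usual induction, a subformula of $\varphi$ then holds at a cell iff it holds at the points of that cell. So $W$ refutes $\varphi$. All products in $W$ are nonempty, and a product with a factor in $K'$ is contained in $K'$. By \eqref{eq:blocks},
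\begin{equation}\label{eq:outside}
\text{if }x,y\notin K'\text{ and }z\in x\odot y,\text{ then }\hat z\subseteq xy.
\end{equation}
It follows that a cell outside $K'$ belonging to an $m$-fold product in $W$ is a subset of $X^m$. Hence all $n$-fold products are contained in $K'$. It remains to check associativity and the conditions defining the type.

\textbf{Type A.} Let $W=\Pi$, and let $z\in x\odot y$ iff $z$ meets $xy$. We show that both $(a\odot b)\odot c$ and $a\odot(b\odot c)$ consist of the cells meeting $abc$. They contain these cells by (F1).

Suppose that $u$ meets $ab$ and $z$ meets $uc$. If $u\notin K'$, then $u\subseteq ab$ by \eqref{eq:outside}, so $z$ meets $abc$. If $u\in K'$, then (A1) gives $z=u$ and $u\cap ab\subseteq abc$.

Now suppose that $v$ meets $bc$ and $z$ meets $av$. If $b\in K'$, then $v=b=bc$ by (A1). If $b,c\notin K'$, then $v\subseteq bc$ by \eqref{eq:outside}. If $b\notin K'$ and $c\in K'$, then $v\subseteq bK$ by \eqref{eq:blocks}, and $abK=abc$ by (A2). In all three cases $z$ meets $abc$.

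So $W$ is associative, and (A1) clearly passes to $W$. By \eqref{eq:blocks}, $XX$ is a union of cells. Every cell in $W\odot W$ is therefore a subset of $XX$, and (A2) passes to $W$ as well.

\textbf{Type B.} For every $x\in X$, the set $xK$ is a union of rows. Moreover,
\begin{equation}\label{eq:absorb}
xyK=xK\qquad(x,y\in X).
\end{equation}
For the nontrivial inclusion, let $k\in xK$ and choose $v\in yk$. Then $v$ lies in the column of $k$ by (B2), so $k\in xK\cap Kv=xv\subseteq xyK$.

For $k\in K$, let $\rho(k)$ be the set of cells of $\Pi$ meeting the row of $k$, and let $\lambda(k)$ be the set of those meeting its column. Obtain $W$ by splitting the cells of $\Pi$ inside $K$ according to $\rho$ and $\lambda$. Its size is computably bounded, and $\rho,\lambda$ are defined on $K'$. For $x,y\in W$, put
\begin{gather*}
\rho[x]=\{\rho(k)\mid k\in xK\},\qquad\lambda[y]=\{\lambda(k)\mid k\in Ky\},\\
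B(x,y)=\{z\in K'\mid\rho(z)\in\rho[x],\ \lambda(z)\in\lambda[y]\}.
\end{gather*}
For $x\in K'$, we have $\rho[x]=\{\rho(x)\}$ and $\lambda[x]=\{\lambda(x)\}$. Define $x\odot y=B(x,y)$ if $x\in K'$ or $y\in K'$. Otherwise, let $x\odot y$ consist of the cells meeting $xy$. Then (F1) follows from (B2).

For (F2), let $x$ or $y$ lie in $K'$, and take $k\in z\in B(x,y)$. We show that $k\in\hat xK$. If $x\in K'$, then the row of $k$ meets $\hat x$, which suffices. If $x\notin K'$, choose $k'\in xK$ with $\rho(k')=\rho(k)$. The row of $k$ meets the $\Pi$-cell of $k'$, and this cell is contained in $xK$ by \eqref{eq:blocks}. Since $xK$ is a union of rows, $k\in xK$. Symmetrically $k\in K\hat y$, so $k\in\hat x\hat y$ by (B2).

Next, for all $a,b\in W$,
\begin{equation}\label{eq:rows}
\bigcup_{u\in a\odot b}\rho[u]=\rho[a]\qquad\text{and}\qquad\bigcup_{u\in a\odot b}\lambda[u]=\lambda[b].
\end{equation}
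In the first equality, the inclusion $\supseteq$ follows from \eqref{eq:absorb} and (F1). The inclusion $\subseteq$ holds by definition if $a$ or $b$ lies in $K'$, and by \eqref{eq:outside} otherwise. The second equality is symmetric.

If one of $a,b,c$ lies in $K'$, then \eqref{eq:rows} gives
\[
(a\odot b)\odot c=B(a,c)=a\odot(b\odot c).
\]
If none does, let $u\in a\odot b$ and $z\in u\odot c$. By (F2) and \eqref{eq:outside}, $z$ meets $\hat uc\subseteq abc$. Together with (F1), this shows that $(a\odot b)\odot c$ consists of the cells meeting $abc$. By symmetry, so does $a\odot(b\odot c)$. Thus $W$ is associative. Finally,
\[
x\odot K'=\{z\in K'\mid\rho(z)\in\rho[x]\},\qquad K'\odot y=\{z\in K'\mid\lambda(z)\in\lambda[y]\},
\]
which gives (B1) and (B2) for $W$.
\end{proof}

It is decidable whether a finite structure is an $n$-frame of a given type. By Lemma~\ref{lm:small}, the logic of the $n$-frames of either type is therefore decidable and has the finite model property. This proves Lemma~\ref{lm:filtration}, and with it Theorem~\ref{th:main}.

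\section{Features of the dividing line}\label{sec:features}

The threshold resembles the one between two and three variables in first-order logic. On a rectangular band, a product depends only on its first and last factors, and $\circ$ is definable from the two diamonds of the decidable logic $\mathbf{S5}\times\mathbf{S5}$. The row and column types used for type B are borrowed from the usual treatment of that logic; compare \cite{Seg}. Lemma~\ref{lm:filtration} shows that a decidable logic remains available whenever long products depend on at most two factors, however complicated the short products may be. For product-closed classes, Lemma~\ref{lm:encoding} shows that any third factor rules this out.

Closure under products cannot simply be dropped from Theorem~\ref{th:main}. The two-element semilattice has the three-factor property, but its own logic is decidable. For arbitrary classes of semigroups, the three-factor property is still necessary for (i)--(iii), by Lemma~\ref{lm:filtration}. Grids of all sizes are still sufficient, by Lemma~\ref{lm:gridcode}.

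For example, every associative logic valid over the semilattice $(\N^4,\max)$ is undecidable. To see this, take $s_0>\dots>s_N$ in $\N^2$ such that consecutive terms differ in exactly one coordinate, alternately the first and the second. Let $t_i$ agree with $s_i$ in the coordinate where $s_i$ and $s_{i+1}$ differ, and be $0$ in the other. If $\max(t_p,s_{i'})=s_i$ and $i'\neq i$, then $i'=i+1$ and $p=i$. So $g_{ij}=(s_i,s_j)$, $h_i=(t_i,0)$ and $v_j=(0,t_j)$ form a two-sided $N$-grid.

Two questions are not settled here. We do not have an exact criterion for classes that are not product-closed, or for frames with partial or many-valued products. Also, when $\cC$ lacks the three-factor property, the theorem supplies a decidable logic contained in $\Log(\cC)$, but it does not say when $\Log(\cC)$ itself is decidable.

\end{document}
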